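\documentclass[11pt]{article}
\usepackage{amsmath,fullpage,amssymb,amsthm,hyperref,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\C}{\mathcal{C}}
\newcommand{\B}{\mathcal{B}}
\renewcommand{\S}{\mathcal{S}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\eps}{\epsilon}
\newcommand{\sprod}{\mathop{{\textstyle\prod^{\sigma}}}\nolimits}
\DeclareMathOperator\des{des}
\DeclareMathOperator\Des{Des}
\DeclareMathOperator\asc{asc}
\DeclareMathOperator\maj{maj}
\DeclareMathOperator\plat{plat}
\DeclareMathOperator\Pl{Pl}
\DeclareMathOperator\diag{diag}

\title{Canon permutations, commutation classes\\ and $\gamma$-positivity}
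\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Elizalde proved that the enumerator of canon permutations by descents and plateaus is an Eulerian polynomial times a generalized Narayana polynomial. We replace the rectangular tableaux in his theorem with an arbitrary set of words that is closed under commuting non-consecutive letters. We determine exactly when his identity holds for such a set, and we refine it by the location of the plateaus or by the major index. For every such set, whether or not the identity holds, we prove that the descent polynomial with prescribed plateaus is $\gamma$-positive. This covers tableaux of every shape, and it holds for a general commutation rule if and only if the non-commuting pairs form a forest. The same method proves the conjecture of Beck and Deligeorgaki that dissonant canon polynomials are $\gamma$-positive.
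\end{abstract}

\section{Introduction}

\subsection{Canon permutations}

Write $[n]=\{1,\dots,n\}$, and let $\S_n$ be the symmetric group on $[n]$. In a word $w=w_1\dots w_m$ over an ordered alphabet, a position $i\in[m-1]$ is a {\em descent}, an {\em ascent} or a {\em plateau} according to whether $w_i>w_{i+1}$, $w_i<w_{i+1}$ or $w_i=w_{i+1}$. The numbers of such positions are $\des(w)$, $\asc(w)$ and $\plat(w)$. We write $\Des(w)$ for the set of descents and $\maj(w)$ for their sum. The Eulerian polynomial is $A_n(t)=\sum_{\sigma\in\S_n}t^{\des(\sigma)}$.

For $\sigma\in\S_n$, let $\C_n^{k,\sigma}$ consist of the permutations of the multiset $\{1^k,\dots,n^k\}$ in which, for each $j\in[k]$, the $j$th copies of the letters spell $\sigma$. For instance, $223213131\in\C_3^{3,231}$. The elements of $\C_n^k=\bigcup_\sigma\C_n^{k,\sigma}$ are the {\em canon permutations} of Elizalde~\cite{E1}. Let
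$$C_n^{k,\sigma}(t,u)=\sum_{\pi\in\C_n^{k,\sigma}}t^{\des(\pi)}u^{\plat(\pi)},\qquad C_n^k(t,u)=\sum_{\sigma\in\S_n}C_n^{k,\sigma}(t,u).$$
The polynomial $N_{n,k}(t,u)=C_n^{k,12\dots n}(t,u)$ also enumerates standard Young tableaux of rectangular shape, and the coefficients of $N_{n,k}(t,1)$ are Sulanke's generalized Narayana numbers~\cite{Su}. Elizalde proved the following for $k=2$ in~\cite{E1}, and for all $k$ in~\cite{E2}.

\begin{theorem}[{\cite[Thm.~3.1]{E2}}]\label{thm:E}
For $n,k\ge1$ and $\sigma\in\S_n$, we have $C_n^{k,\sigma}(t,u)=t^{\des(\sigma)}N_{n,k}(t,u)$. Hence $C_n^k(t,u)=A_n(t)\,N_{n,k}(t,u)$.
\end{theorem}

\subsection{Dissonant canon permutations}\label{sec:dissonant}

A polynomial is {\em $\gamma$-positive with center $d/2$} if it equals $\sum_{0\le j\le d/2}\gamma_j\,t^j(1+t)^{d-2j}$ for some $\gamma_j\ge0$. Such a polynomial is palindromic and unimodal; see~\cite{At} for a survey. It follows from Theorem~\ref{thm:E} that $C_n^k(t,1)$ is palindromic, a fact that was proved bijectively in~\cite{E3}. Beck and Deligeorgaki~\cite{BD} showed that it is $\gamma$-positive, using work of Br\"and\'en~\cite{Br}.

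They also extended the case $u=1$ of Theorem~\ref{thm:E} to posets. Let $P$ be a naturally labeled finite poset, and let $Q$ be obtained from $P\times[n]$ by deleting any set of cover relations of the form $(p,j)\lessdot(p,j+1)$. Each $\sigma\in\S_n$ gives a total order on the pairs $(p,j)$, in which we compare first $\sigma_j$ and then the label of $p$. Let $C_Q^\sigma(t)$ count the linear extensions of $Q$ by descents with respect to this order. The sum $C_Q(t)=\sum_\sigma C_Q^\sigma(t)$ is called a {\em dissonant canon polynomial}. When $P$ is a chain, these polynomials interpolate between the descent polynomials of canon permutations and of all permutations of $\{1^k,\dots,n^k\}$.

If no relation is deleted, then $C_Q(t)=A_n(t)\,C_Q^{12\dots n}(t)$ by~\cite[Thm.~1.2]{BD}. This factorization fails for general $Q$. Nevertheless, Beck and Deligeorgaki proved that $C_Q(t)$ is palindromic if $P$ is {\em graded}, meaning that all its maximal chains have the same length, and they conjectured more.

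\begin{conjecture}[{\cite[Sec.~4]{BD}}]\label{conj:BD}
If $P$ is graded, then every dissonant canon polynomial $C_Q(t)$ is $\gamma$-positive.
\end{conjecture}

They allow any labeling of $P$ in which all maximal chains have the same number of descents, but they show that this only multiplies $C_Q(t)$ by a power of $t$.

In this paper we remove the rectangular shape from Theorem~\ref{thm:E}. We work with arbitrary unions of commutation classes of words, we find exactly which of them satisfy the identity, and we show that all of them satisfy $\gamma$-positivity, even when the plateaus are prescribed. The proof of the latter also establishes Conjecture~\ref{conj:BD}.

\section{Generalized descents on closed sets of words}

\subsection{Closed sets}

Throughout, $L$ denotes a set of permutations of a multiset $\{1^{k_1},\dots,n^{k_n}\}$, where $k_r\ge0$ and $m=k_1+\dots+k_n\ge1$.

\begin{definition}
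Let $G$ be a simple graph on $[n]$. The set $L$ is {\em $G$-closed} if it is preserved by switching two adjacent entries $r,s$ of a word whenever $rs$ is not an edge of $G$. The minimal nonempty $G$-closed sets are the {\em commutation classes}. When $G$ is the path $1-2-\dots-n$, we simply say that $L$ is {\em closed}.
\end{definition}

The word of a standard Young tableau lists the rows that contain $1,2,3,\dots$, in this order. The words of the tableaux of any fixed shape with $n$ rows, whether straight, skew or shifted, form a closed set, because the conditions on a tableau only compare cells in equal or consecutive rows. The rectangle with $n$ rows and $k$ columns gives the set $\B_n^k=\C_n^{k,12\dots n}$.

\subsection{Generalized descents and plateaus}

Following~\cite{E2}, for $\sigma\in\S_n$ we let $\Des_\sigma(w)$, $\des_\sigma(w)$ and $\maj_\sigma(w)$ be the corresponding statistics of the word $\sigma_{w_1}\dots\sigma_{w_m}$. To record where the plateaus are, let $\Pl(w)$ be the set of pairs $(r,j)$ such that the $j$th and $(j+1)$st copies of $r$ are adjacent in $w$. For a set $\Pi$ of pairs, write $\bu^\Pi=\prod_{(r,j)\in\Pi}u_{r,j}$. Define
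$$C_L^\sigma(t,\bu)=\sum_{w\in L}t^{\des_\sigma(w)}\bu^{\Pl(w)},\qquad C_L(t,\bu)=\sum_{\sigma\in\S_n}C_L^\sigma(t,\bu),\qquad N_L(t,\bu)=C_L^{12\dots n}(t,\bu).$$
The map $w\mapsto\sigma_{w_1}\dots\sigma_{w_m}$ takes $\B_n^k$ bijectively to $\C_n^{k,\sigma}$. Thus, if $L=\B_n^k$ and all $u_{r,j}=u$, we recover the three polynomials in Theorem~\ref{thm:E}.

A {\em Smirnov word} is a nonempty word with no plateaus. The next lemma lets us restrict our attention to such words.

\begin{lemma}\label{lem:contract}
Let $L$ be $G$-closed, and let $\Pi$ be a set of pairs $(r,j)$ with $1\le j<k_r$. There is a $G$-closed set $L_\Pi$ of words of length $m-|\Pi|$ such that, for every $\sigma$, the coefficient of $\bu^\Pi$ in $C_L^\sigma(t,\bu)$ counts the Smirnov words in $L_\Pi$ by $\des_\sigma$.
\end{lemma}

\begin{proof}
Joining the $j$th and $(j+1)$st copies of $r$ for each $(r,j)\in\Pi$ divides the copies of $r$ into groups, of sizes $c_{r,1},\dots,c_{r,\ell_r}$. For a permutation $w$ of $\{1^{\ell_1},\dots,n^{\ell_n}\}$, let $\widehat w$ be obtained by replacing the $i$th copy of $r$ with $c_{r,i}$ copies, for all $r$ and $i$. Set $L_\Pi=\{w:\widehat w\in L\}$. An allowed switch in $w$ amounts to a sequence of allowed switches in $\widehat w$, so $L_\Pi$ is $G$-closed. The words with plateau set $\Pi$ are precisely the $\widehat w$ with $w$ Smirnov, and $\des_\sigma(\widehat w)=\des_\sigma(w)$.
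\end{proof}

\section{Main results}

We first give the exact range of the identity in Theorem~\ref{thm:E}.

\begin{theorem}\label{thm:factor}
For a nonempty closed set $L$, the following are equivalent.
\begin{enumerate}[(i)]
\item Every word in $L$ begins with $1$ and ends with $n$.
\item $C_L^\sigma(t,\bu)=t^{\des(\sigma)}N_L(t,\bu)$ for all $\sigma\in\S_n$.
\item The identities in (ii) hold when all $u_{r,j}=1$.
\end{enumerate}
In this case $C_L(t,\bu)=A_n(t)\,N_L(t,\bu)$, and for all $\sigma\in\S_n$,
\begin{equation}\label{eq:maj}
\sum_{w\in L}t^{\des_\sigma(w)}q^{\maj_\sigma(w)}=\prod_{i\in\Des(\sigma)}\bigl(tq^{k_1+\dots+k_i}\bigr)\,\sum_{w\in L}t^{\des(w)}q^{\maj(w)}.
\end{equation}
\end{theorem}

In particular, Theorem~\ref{thm:E} holds in each commutation class of $\B_n^k$ and for each plateau set separately, and it fails for every straight shape that is not a rectangle. Equation~\eqref{eq:maj} gives the $q$-analogue
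$$\sum_{\pi\in\C_n^k}t^{\des(\pi)}q^{\maj(\pi)}=\Bigl(\sum_{\sigma\in\S_n}t^{\des(\sigma)}q^{k\maj(\sigma)}\Bigr)\Bigl(\sum_{w\in\B_n^k}t^{\des(w)}q^{\maj(w)}\Bigr).$$
The factorization for $P\times[n]$ in~\cite{BD} is also a special case. Indeed, consider the linear extensions that induce a given linear extension $\pi_r$ on $P\times\{r\}$ for each $r$. Their second coordinates form a closed set satisfying~(i), and it remains to put $u_{r,j}=t$ if $j\in\Des(\pi_r)$, and $u_{r,j}=1$ otherwise.

The next theorem needs no hypothesis on the first and last letters. Its proof takes most of the work, since there is no longer a product formula to start from.

\begin{theorem}\label{thm:gamma}
Let $G$ be a forest on $[n]$, and let $L$ be any $G$-closed set. For every $\Pi$, the coefficient of $\bu^\Pi$ in $C_L(t,\bu)$ is $\gamma$-positive with center $(m-1-|\Pi|)/2$.

If $G$ is not a forest, there is a $G$-closed set for which one of these coefficients is not even unimodal.
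\end{theorem}

For example, the shape $(2,2,1)$ gives $L=\{11223,11232,12123,12132,12312\}$. With all $u_{r,j}=u$, the polynomial $C_L$ equals
$$u^2\bigl((1+t)^2+2t\bigr)+3u\,t(1+t)+\bigl(4t(1+t)^2+2t^2\bigr).$$
One cannot go further and treat each word separately. Deligeorgaki and Menon~\cite{DM} observed that the word $w=11234234$ in $\B_4^2$ has $\sum_\sigma t^{\des_\sigma(w)}=t+8t^2+6t^3+8t^4+t^5$. Its class contains one more word, $11232434$, and the two together give $t(1+t)A_4(t)$.

When $G$ has no edges, Theorem~\ref{thm:gamma} recovers the partial $\gamma$-positivity of multiset permutations, due to Lin, Ma and Zhang~\cite{LMZ}. The proof also applies to the Narayana factor on its own.

\begin{corollary}\label{cor:N}
If $L$ is as in Theorem~\ref{thm:factor}(i), the coefficient of $\bu^\Pi$ in $N_L(t,\bu)$ is $\gamma$-positive with center $(m-n-|\Pi|)/2$. In particular, there are integers $\gamma_{p,j}\ge0$ such that
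$$N_{n,k}(t,u)=\sum_{p+2j\le(k-1)n}\gamma_{p,j}\,u^pt^j(1+t)^{(k-1)n-p-2j}.$$
\end{corollary}

The centers in Theorem~\ref{thm:gamma} depend on $\Pi$, so Conjecture~\ref{conj:BD} does not follow by specializing $\bu$. We prove it in the following more general setting. Let $Q_1,\dots,Q_n$ be disjoint, nonempty, naturally labeled graded posets, all of the same rank $h$. Let $G$ be a forest on $[n]$. Let $Q$ be a partial order on $Q_1\cup\dots\cup Q_n$ generated by
\begin{itemize}
\item the cover relations of the posets $Q_v$, and
\item any set of relations $p<p'$ in which $p\in Q_v$ and $p'\in Q_w$ have the same rank and $vw$ is an edge of $G$.
\end{itemize}
Define $C_Q^\sigma(t)$ and $C_Q(t)$ as in Section~\ref{sec:dissonant}, ordering the elements $p\in Q_v$ first by $\sigma_v$ and then by their labels.

\begin{theorem}\label{thm:poset}
For every such $Q$, the polynomial $C_Q(t)$ is $\gamma$-positive with center $(|Q|-1-h)/2$. In particular, Conjecture~\ref{conj:BD} is true.
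\end{theorem}

The conjecture is the case where $G$ is the path and $Q_v=P\times\{v\}$. For example, deleting the relation $(2,1)\lessdot(2,2)$ from $[2]\times[3]$ gives
$$C_Q(t)=1+14t+30t^2+14t^3+t^4=(1+t)^4+10t(1+t)^2+4t^2.$$
The case $n=1$ of Theorem~\ref{thm:poset} is Br\"and\'en's theorem on graded posets~\cite{Br}.

We prove Theorem~\ref{thm:factor} in Section~\ref{sec:factor}, and the other results in Section~\ref{sec:positive}.

\section{The factorization}\label{sec:factor}

As in~\cite{E2}, we first show that only the descent set of $\sigma$ matters, and then we remove its descents one at a time. For the first step we use generating functions, which will be needed again later.

\subsection{Switching commuting letters}

Let $y$ be an indeterminate and put $x=1/y$. We use formal power series over $\mathbb{Q}(y)$ in finitely many variables, only some pairs of which commute, as in Cartier and Foata~\cite{CF}. A monomial is then a commutation class of words. Define
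$$e(a)=(1+xa)(1+ya)^{-1},\qquad \varphi(c)=(c-1)(x-yc)^{-1}.$$
These are mutually inverse maps between series with constant term $0$ and series with constant term~$1$. We also apply them to square matrices of series.

\begin{lemma}\label{lem:add}
Let $a$ and $c$ be series, or square matrices of series, such that $a$ has no constant term and $x-yc$ is invertible. Put $f=\varphi(c)$. Then
\begin{equation}\label{eq:add}
\varphi(e(a)c)=a+(1+xa)\,f\,(1-af)^{-1}(1+ya).
\end{equation}
If $a$ and $f$ commute, then
\begin{equation}\label{eq:addcomm}
\varphi(e(a)c)=\bigl(a+f+(x+y)af\bigr)(1-af)^{-1}.
\end{equation}
\end{lemma}

\begin{proof}
Using $xy=1$ and $xc-y=(x+y)(c-1)+(x-yc)$, we get
\begin{align*}
(1+ya)\bigl(e(a)c-1\bigr)&=(c-1)+a(xc-y)=\bigl(a+f+(x+y)af\bigr)(x-yc),\\
(1+ya)\bigl(x-ye(a)c\bigr)&=(x-yc)-a(c-1)=(1-af)(x-yc).
\end{align*}
Therefore $\varphi(e(a)c)=(1+ya)^{-1}\bigl(a+f+(x+y)af\bigr)(1-af)^{-1}(1+ya)$, which gives~\eqref{eq:addcomm}. For~\eqref{eq:add}, substitute $a+f+(x+y)af=a(1-af)+(1+ya)(1+xa)f$.
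\end{proof}

The following formula is well known for commuting variables; see~\cite{SW}.

\begin{lemma}\label{lem:smirnov}
For variables ordered as $b_1<\dots<b_d$, we have
$$\varphi\bigl(e(b_1)\cdots e(b_d)\bigr)=\sum_w x^{\asc(w)}y^{\des(w)}\,w,$$
where $w$ ranges over the Smirnov words in these variables.
\end{lemma}

\begin{proof}
We use induction on $d$, both sides being $0$ if $d=0$. Let $f$ be the sum for the variables $b_2,\dots,b_d$. A Smirnov word other than $b_1$ consists of one or more Smirnov words in $b_2,\dots,b_d$, separated by single copies of $b_1$, with an optional $b_1$ at each end. A copy of $b_1$ contributes $x$ at the beginning, $yx=1$ in the middle, and $y$ at the end. Hence the sum is the right-hand side of~\eqref{eq:add} with $a=b_1$.
\end{proof}

A Smirnov word of length $\ell$ has weight $y^{2\des(w)-(\ell-1)}$ in this sum, so the coefficient of a commutation class determines the descent polynomial of its Smirnov words.

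Write $\sprod f_r$ for the product of $f_1,\dots,f_n$ in order of increasing $\sigma_r$. Suppose that $f_r$ and $f_s$ commute whenever $rs$ is not an edge of $G$. Then this product depends only on the {\em orientation} of $G$ that records which endpoint of each edge comes first. This is because any two linear extensions of a poset are connected by switches of adjacent incomparable elements. For the path, the orientation is determined by $\Des(\sigma)$, which gives the following extension of~\cite[Prop.~4.4]{E2}.

\begin{proposition}\label{prop:Des}
If $L$ is closed, then $C_L^\sigma(t,\bu)$ and the distribution of $\Des_\sigma$ on $L$ depend only on $\Des(\sigma)$.
\end{proposition}

\begin{proof}
Represent the letter $r$ by a variable $a_r$, where $a_r$ and $a_s$ commute if $|r-s|>1$. By Lemmas~\ref{lem:contract} and~\ref{lem:smirnov}, the polynomial $C_L^\sigma(t,\bu)$ is determined by $\varphi(\sprod e(a_r))$. Next, let $H_j$ be the part of degree $j$ of $\sprod(1-a_r)^{-1}$. The words of length $m$ with $\Des_\sigma(w)\subseteq\{i_1<\dots<i_d\}$ sum to $H_{i_1}H_{i_2-i_1}\cdots H_{m-i_d}$. So the number of such words in each class depends only on $\Des(\sigma)$, and inclusion--exclusion finishes the proof.
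\end{proof}

\subsection{Rotating the values of $\sigma$}

A descent of $\sigma$ can be removed by a cyclic shift of its values, with no change to the words.

\begin{lemma}\label{lem:rotate}
Let $1\le i<n$, and suppose that $\sigma\in\S_n$ has its $i$ largest values in its first $i$ positions. Define $\tau\in\S_n$ by $\tau_r\equiv\sigma_r+i\pmod n$. For $w\in L$, let $\chi_j=1$ if $w_j\le i$, and $\chi_j=0$ otherwise. Then $\Des(\tau)=\Des(\sigma)\setminus\{i\}$, and
$$\des_\sigma(w)-\des_\tau(w)=\chi_1-\chi_m,\qquad \maj_\sigma(w)-\maj_\tau(w)=k_1+\dots+k_i-m\chi_m.$$
\end{lemma}

\begin{proof}
The first $i$ entries are in the same relative order in $\sigma$ and $\tau$, and so are the last $n-i$. In $\tau$, the first $i$ entries are the smallest. This gives $\Des(\tau)$, and it shows that position $j$ contributes $\chi_j-\chi_{j+1}$ to $\des_\sigma(w)-\des_\tau(w)$. Now sum over $j\in[m-1]$, with weights $1$ and $j$, respectively.
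\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:factor}]
Assume (i). We prove (ii) and~\eqref{eq:maj} by induction on $\des(\sigma)$, the case $\des(\sigma)=0$ being trivial. Let $i\in\Des(\sigma)$. Making the first $i$ entries of $\sigma$ the largest ones, while keeping the relative order in each of the two parts, does not change $\Des(\sigma)$. By Proposition~\ref{prop:Des}, we may thus assume that $\sigma$ is as in Lemma~\ref{lem:rotate}. Every word in $L$ has $\chi_1=1$ and $\chi_m=0$, so both identities for $\sigma$ follow from those for $\tau$.

Clearly (ii) implies (iii), and summing (ii) over $\sigma$ gives the formula for $C_L$. Finally, assume~(iii). For $1\le i<n$, apply Lemma~\ref{lem:rotate} with $\tau=12\dots n$, so that $\des(\sigma)=1$. Differentiating (iii) at $t=1$ gives $\sum_{w\in L}(\chi_1-\chi_m)=|L|$. Hence $w_1\le i<w_m$ for all $w\in L$ and all $i$, which proves~(i).
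\end{proof}

\section{The positivity}\label{sec:positive}

Let $\Gamma$ be the set of polynomials in $x+y$ with nonnegative rational coefficients. It is closed under sums and products. For a polynomial $p(t)$ with rational coefficients,
\begin{equation}\label{eq:Gamma}
p(t)\text{ is $\gamma$-positive with center }d/2\quad\Longleftrightarrow\quad y^{-d}p(y^2)\in\Gamma.
\end{equation}
Indeed, this substitution sends $t^j(1+t)^{d-2j}$ to $(x+y)^{d-2j}$, and an expansion of $y^{-d}p(y^2)$ can only involve powers $(x+y)^i$ with $i\le d$ and $i\equiv d\pmod 2$.

We will deduce Theorems~\ref{thm:gamma} and~\ref{thm:poset} from a single statement, Proposition~\ref{prop:master}. It uses two variables for each vertex $v$, which in Theorem~\ref{thm:poset} will stand for the elements of even and odd rank in~$Q_v$.

\subsection{Orienting a tree at random}

Fix a tree $G$ on $[n]$ and a number $\eta\in\{0,1\}$. Let $R$ be the ring of series in variables $a_v,a'_v$ for $v\in[n]$, where the only pairs that do not commute are $\{a_v,a'_v\}$ for each vertex $v$, and $\{a_v,a_w\}$ and $\{a'_v,a'_w\}$ for each edge $vw$.

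\begin{definition}
A monomial is {\em proper at $v$} if it contains a variable with subscript $v$, the first such variable is $a_v$, and the last one is $a_v$ if $\eta=0$ and $a'_v$ if $\eta=1$. It is {\em proper} if it is proper at every vertex.
\end{definition}

Suppose that one endpoint of each edge has been designated as its {\em owner}. Choose independent uniform signs $\eps_v\in\{1,-1\}$ for $v\in[n]$. Orient each edge so that its owner $v$ comes first if $\eps_v=1$, and last if $\eps_v=-1$. Let $g=\prod_v e(a_v)$ and $g'=\prod_v e(a'_v)$, with the factors in any order consistent with this orientation. We write $\E$ for the expectation over the signs.

\begin{proposition}\label{prop:master}
The coefficient of every proper monomial belongs to $\Gamma$ in each of the following series:
\begin{enumerate}[(a)]
\item $y^\eta\,\E[\varphi(gg')]$, for any choice of owners;
\item $y^\eta\sum_{\sigma\in\S_n}\varphi\bigl(\sprod e(a_v)\,\sprod e(a'_v)\bigr)$.
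\end{enumerate}
\end{proposition}

Part (b) follows from part (a). To see this, let $\theta_1,\dots,\theta_n$ be independent and uniform in $[-1,1]$, so that their relative order $\sigma$ is uniform in $\S_n$. Let each edge be owned by the endpoint $v$ with the larger $|\theta_v|$, and let $\eps_v$ be the sign of $-\theta_v$. The orientation defined above is then the one induced by $\sigma$. Conditioned on the absolute values, the owners are fixed and the signs are independent and uniform. So the series in (b) is a nonnegative rational combination of series as in (a). For a path, this is a form of the nonnegativity of the $cd$-index of $\S_n$; see~\cite[Sec.~1.6]{St}.

To prove (a), we use the following functions. If $X$ is a square matrix over $R$ such that the constant term of $X^2$ is the identity, let
$$F(X)=\varphi(X^2)=(X^2-1)(x-yX^2)^{-1},\qquad B(X)=(x-y)X(x-yX^2)^{-1}.$$
Note that $F(X)$ has no constant term. A {\em positive series} in some matrices is a formally convergent sum of products of these matrices, with coefficients in $\Gamma$. In all the positive series below, the products that appear and their coefficients do not depend on the signs $\eps_v$.

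\begin{lemma}\label{lem:FB}
Let $X,X_1,\dots,X_d$ be matrices as above, where $d\ge0$.
\begin{enumerate}[(a)]
\item We have $\varphi(xX)=F(X)+B(X)$, and $X^\eps B(X)=1+x^\eps F(X)$ for $\eps=\pm1$.
\item If the $X_i$ commute, then $F(X_1\cdots X_d)$ is a positive series in the $F(X_i)$, and $B(X_1\cdots X_d)$ is $B(X_1)\cdots B(X_d)$ times a positive series in the $F(X_i)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\varphi(xX)=(xX-1)(x-X)^{-1}$. Multiplying the numerator and the denominator by $y(x+X)$ turns them into $X^2-1+(x-y)X$ and $x-yX^2$. This proves the first identity in~(a), and the second follows by clearing denominators.

Part (b) is trivial for $d\le1$, since $F(1)=0$ and $B(1)=1$. By induction, it suffices to consider $d=2$. The claim about $F$ is equation~\eqref{eq:addcomm} with $a=F(X_1)$ and $c=X_2^2$. For $B$, the identity
$$(x-yX_1^2)(x-yX_2^2)-(X_1^2-1)(X_2^2-1)=(x-y)(x-yX_1^2X_2^2)$$
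shows that $B(X_1X_2)=B(X_1)B(X_2)\bigl(1-F(X_1)F(X_2)\bigr)^{-1}$.
\end{proof}

\subsection{Removing the root}

Fix the owners, and choose a root of $G$. Let $T_v$ consist of $v$ and its descendants. Define $g_v$ and $g'_v$ like $g$ and $g'$, but using only the vertices in $T_v$; they depend only on the signs of these vertices. Let
$$X_v=\begin{pmatrix}0&g'_v\\ g_v&0\end{pmatrix},\qquad F_v=F(X_v),\qquad B_v=B(X_v),\qquad P_v=\begin{pmatrix}a_p&0\\0&a'_p\end{pmatrix},$$
where $p$ is the parent of $v$, and $P_v=0$ if $v$ is the root. Rows and columns are indexed by $0$ and~$1$. The matrix $F_v$ is diagonal, and $B_v$ is antidiagonal.

The next lemma is a form of Proposition~\ref{prop:master}(a) that is strong enough for induction. The idea of the proof is that reorienting the edges from $v$ to its children only conjugates $X_v$, much as in the classical proof that the Coxeter elements of a tree are conjugate. The conjugating factors can then be absorbed at the two ends of a product.

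\begin{lemma}\label{lem:key}
Let $W$ be any fixed word in $F_v,B_v,P_v$, and let $\delta\in\{0,1\}$. Let $\mu$ be a monomial that is proper at every vertex of $T_v$. Then the expected coefficient of $\mu$ in the $(0,\eta)$ entry of
\begin{equation}\label{eq:key}
(1+\delta x^{\eps_v}F_v)\,W\,(1+\delta x^{-\eps_v}F_v)
\end{equation}
belongs to $\Gamma$.
\end{lemma}

\begin{proof}
We use induction on $|T_v|$. Let $I$ be the set of children of $v$, which is empty in the base case. Write $I=I_0\cup I_1$, where $i\in I_0$ if $v$ owns the edge $vi$, and $i\in I_1$ if $i$ owns it. Put $\eps=\eps_v$.

\smallskip\noindent{\em Step 1: conjugation.}
We pass to matrices indexed by $\{0,1\}^{\{v\}\cup I}$, and we refer to the coordinates of an index as {\em bits}. Let $(\alpha|\beta)$ be the index in which bit $v$ is $\alpha$ and all other bits are $\beta$. A $2\times2$ matrix {\em acts on} a bit if it is tensored with the identity on the other bits. For $i\in I$, let $X_i,F_i,B_i$ act on bit $i$. Let
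$$P=P_v,\qquad D=\begin{pmatrix}a'_v&0\\0&a_v\end{pmatrix},\qquad J=\begin{pmatrix}0&1\\1&0\end{pmatrix}$$
act on bit $v$. By the relations in $R$, the $X_i$ commute with each other and with $J$ and $P$, and $P$ commutes with $D$. For $I'\subseteq I$, write $X_{I'}=\prod_{i\in I'}X_i$, $F_{I'}=F(X_{I'})$ and $B_{I'}=B(X_{I'})$.

Let $I^-$ and $I^+$ be the sets of children that come before and after $v$ in the orientation. The matrix $\widetilde X=X_{I^-}\,e(D)J\,X_{I^+}$ changes every bit, so it is block diagonal, with one block for each pair of complementary indices. Its block on $(0|0),(1|1)$ is $X_v$. We may therefore replace $X_v$ by $\widetilde X$ in~\eqref{eq:key}, and look at the entry in row $(0|0)$ and column $(\eta|\eta)$. We call this the {\em relevant entry}. Let
$$U=X_{I^-}X_{I^+}^{-1}=X_{I_0}^{-\eps}\prod_{i\in I_1}X_i^{\eps_i},\qquad Y=e(D)J\,X_I.$$
Then $U^{-1}\widetilde XU=X_{I^+}\,e(D)J\,X_{I^-}$. On the block $(0|1),(1|0)$, this matrix agrees with $Y$, because $a'_v$ commutes with every $g_i$ and $a_v$ commutes with every $g'_i$. Since $U$ changes exactly the bits in $I$, this is the only block that affects the relevant entry. As $U$ commutes with $P$, we have to study the relevant entry of
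\begin{equation}\label{eq:conj}
U\,\bigl(1+\delta x^{\eps}F(Y)\bigr)\,W_Y\,\bigl(1+\delta x^{-\eps}F(Y)\bigr)\,U^{-1},
\end{equation}
where $W_Y$ is the word $W$ evaluated at $F(Y),B(Y),P$.

\smallskip\noindent{\em Step 2: expansion.}
By Lemma~\ref{lem:FB}(a), the matrix $M=\varphi(xJX_I)$ equals $F_I+JB_I$. Equation~\eqref{eq:add}, with $a=D$ and $c=xJX_I$, gives
$$(1+yD)\bigl(F(Y)+B(Y)\bigr)(1+yD)^{-1}=D+\bigl(1+(x+y)D+D^2\bigr)M(1-DM)^{-1}.$$
Separating the terms that change no bit from those that change all bits, we obtain
$$F(Y)=(1+yD)^{-1}(F_I+H)(1+yD),\qquad B(Y)=(1+yD)^{-1}(JB_I+H')(1+yD),$$
where $H$ and $H'$ are positive series in $D$, $F_I$ and $JB_I$.

Substitute these expressions in~\eqref{eq:conj}. Since $D$ commutes with $P$, all the conjugating factors cancel, except for $(1+yD)^{-1}$ next to $U$ and $1+yD$ next to $U^{-1}$. In the relevant entry, the former contributes $(1+ya'_v)^{-1}$, to the left of all other variables with subscript $v$. The latter contributes $1+ya'_v$ if $\eta=0$ and $1+ya_v$ if $\eta=1$, to the right of all other such variables. As $\mu$ is proper at~$v$, deleting these two factors does not change its coefficient.

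If $\delta=1$, we also write $1+x^{\pm\eps}(F_I+H)=(1+x^{\pm\eps}F_I)+x^{\pm\eps}H$. It is now enough to prove the claim for the relevant entry of each product
\begin{equation}\label{eq:term}
U\Lambda\,Z\,\Lambda'U^{-1},
\end{equation}
where $Z$ is a word in $D,F_I,JB_I,P$, and
$$\Lambda=\Lambda'=1\ \text{ if }\delta=0,\qquad \Lambda\in\{x^\eps,\,1+x^\eps F_I\},\ \ \Lambda'\in\{x^{-\eps},\,1+x^{-\eps}F_I\}\ \text{ if }\delta=1.$$

\smallskip\noindent{\em Step 3: averaging over $\eps$.}
Each factor of~\eqref{eq:term} changes a fixed set of bits. Reading from left to right and starting at $(0|0)$, the index at each factor is therefore determined. We may assume that bit $v$ ends at $\eta$, that $Z$ contains $D$, and that bit $v$ equals $1$ at the first $D$ and $1-\eta$ at the last~$D$. Otherwise the coefficient of $\mu$ is zero, since $\mu$ is proper at $v$.

The only factor that changes bit $v$ is $JB_I$. It follows that $Z$ has a factor $JB_I$ before the first $D$, and another one after the last $D$. Since $B_I$ commutes with $F_I$, $J$ and $P$, we can write $Z=B_IZ'B_I$, where $Z'$ is obtained by replacing these two factors with $J$.

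By Lemma~\ref{lem:FB}(b), there are positive series $K,K'$ in the $F_i$ such that
$$B_I=B_{I_0}\Bigl(\prod_{i\in I_1}B_i\Bigr)K=B_{I_0}B_{I_1}K'.$$
Let $\Phi=\prod_{i\in I_1}(1+x^{\eps_i}F_i)$ and $\Phi'=\prod_{i\in I_1}(1+x^{-\eps_i}F_i)$. By Lemma~\ref{lem:FB}(a), the three possible values of $U\Lambda B_I$ are
\begin{align*}
UB_I&=\Phi\,(1+x^{-\eps}F_{I_0})\,K,\\
Ux^\eps B_I&=\Phi\,(F_{I_0}+x^\eps)\,K,\\
U(1+x^\eps F_I)B_I=UX_I^\eps B_I^2&=\Phi\,(1+x^\eps F_{I_1})\,B_{I_0}^2KK'.
\end{align*}
The same identities, with the exponents $\eps$ and $\eps_i$ negated, give the values of $B_I\Lambda'U^{-1}$. Put $z=x^{-\eps}$ if $\delta=0$, and $z=x^\eps$ if $\delta=1$. In every case, the product~\eqref{eq:term} has the form
$$\Phi\,(S_1+zS_2)\,Z'\,(S_3+z^{-1}S_4)\,\Phi',$$
where $S_1,\dots,S_4$ are positive series in the $F_i$ and $B_i$, whose terms contain each $B_i$ an even number of times. Only $z$ depends on $\eps$ in this expression, and both $z$ and $z^{-1}$ have average $(x+y)/2\in\Gamma$.

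We average over $\eps$, and expand the factors $F_I$ and $B_I$ of $Z'$ using Lemma~\ref{lem:FB}(b). The result is a sum, with coefficients in $\Gamma$, of products $\Phi Z''\Phi'$, where $Z''$ is a word in $D,J,P$ and the $F_i,B_i$. Only finitely many of them contribute to $\mu$, because $D$ and the $F_i$ have no constant term.

\smallskip\noindent{\em Step 4: induction.}
Fix one such word $Z''$, and let $i\in I$. By the construction of $Z'$, the numbers of factors $J$ and $B_i$ to the left of any $D$ in $Z''$ have opposite parities, while their total numbers have the same parity. Thus bit $i$ ends at $\eta$, and it differs from bit $v$ at each $D$. The variable contributed by a factor $D$ is therefore the one that $P_i=\diag(a_v,a'_v)$ would contribute when acting on bit $i$. Let $W_i$ be the word obtained from $Z''$ by keeping the factors $F_i$ and $B_i$, replacing each $D$ with $P_i$, and deleting everything else.

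The relevant entry of $\Phi Z''\Phi'$ is a single product, with one entry from each factor. Its variables have subscripts in $T_v\cup\{p\}$, where $p$ is the parent of $v$ (omit $p$ if $v$ is the root), so we may assume the same for $\mu$. A monomial is determined by its restrictions to the pairs of variables that do not commute. Indeed, if two words have the same restrictions, the first letter of one can be moved to the front of the other. Hence $\mu$ is determined by its restriction $\mu_0$ to the subscripts $v,p$ and its restrictions $\mu_i$ to the subscripts in $T_i\cup\{v\}$, for $i\in I$.

It follows that the coefficient of $\mu$ is zero unless the factors $D$ and $P$ spell $\mu_0$. If they do, it is the product over $i\in I$ of the coefficient of $\mu_i$ in the $(0,\eta)$ entry of
$$(1+\delta_ix^{\eps_i}F_i)\,W_i\,(1+\delta_ix^{-\eps_i}F_i),$$
where $\delta_i=0$ for $i\in I_0$ and $\delta_i=1$ for $i\in I_1$. The $i$th of these coefficients depends only on the signs in $T_i$, so they are independent. Since $\mu_i$ is proper at every vertex of $T_i$, each of them has expectation in $\Gamma$ by induction, and so does their product.
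\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:master}]
It remains to prove (a). Let $v$ be the root, so that $X_v^2=\diag(g'g,gg')$, and apply Lemma~\ref{lem:key} with $\delta=0$. If $\eta=0$, take $W=F_v$, whose $(0,0)$ entry is $\varphi(g'g)=g'\varphi(gg')(g')^{-1}$. If $\eta=1$, take $W=B_v=X_v(1+yF_v)$, whose $(0,1)$ entry is $g'(1+y\varphi(gg'))$. No word representing a proper monomial begins with a primed variable, and none ends with one if $\eta=0$. So the outer factors $(g')^{\pm1}$ can be deleted, and in both cases a proper monomial has the same coefficient in this entry as in $y^\eta\varphi(gg')$.
\end{proof}

\subsection{Returning to words and posets}

\begin{proof}[Proof of Theorem~\ref{thm:gamma}]
Let $G$ be a forest. Deleting the vertices $r$ with $k_r=0$ only divides $C_L$ by a positive constant, and adding edges to $G$ keeps $L$ closed with respect to $G$. We may thus assume that every letter occurs and that $G$ is a tree. The set $L_\Pi$ from Lemma~\ref{lem:contract} is a union of commutation classes. Each class is a monomial in the unprimed variables, and it is proper for $\eta=0$. Its coefficient in Proposition~\ref{prop:master}(b) does not change if we set all $a'_v=0$. By Lemma~\ref{lem:smirnov}, these coefficients add up to $y^{-(m-1-|\Pi|)}p(y^2)$, where $p(t)$ is the coefficient of $\bu^\Pi$ in $C_L(t,\bu)$. Now apply~\eqref{eq:Gamma}.

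If $G$ has a cycle $v_1,\dots,v_\ell$ with $\ell\ge3$, let $w=v_1\dots v_\ell\,v_1\dots v_\ell\,v_1$. No switch is allowed in $w$, so $\{w\}$ is $G$-closed. The number $\des_\sigma(w)$ is always even, and it takes the values $2$ and $2(\ell-1)$. Hence $C_{\{w\}}$ is not unimodal.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:N}]
Every letter occurs in the words of $L$. Indeed, if $r$ were missing, we could move all the letters larger than $r$ to the front, contradicting~(i). Repeat the previous argument with Proposition~\ref{prop:master}(a), where $G$ is the path and each edge is owned by its smaller endpoint. All $2^{n-1}$ orientations are then equally likely. Let $p(t)$ be the coefficient of $\bu^\Pi$ in $N_L(t,\bu)$. By Theorem~\ref{thm:factor}, we find that $(1+t)^{n-1}p(t)$ is $\gamma$-positive with center $(m-1-|\Pi|)/2$. It vanishes to order at least $n-1$ at $t=-1$, so each term of its $\gamma$-expansion is divisible by $(1+t)^{n-1}$. Dividing gives the result.
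\end{proof}

For posets, we start by relabeling according to the parity of the rank, an idea due to Br\"and\'en~\cite{Br}.

\begin{proof}[Proof of Theorem~\ref{thm:poset}]
We may add edges to make $G$ a tree. Let $\rho(p)$ be the rank of $p$ in the poset $Q_v$ that contains it, and choose $\eta\equiv h\pmod2$. For $\sigma\in\S_n$, define a second total order on $Q$ as follows. The elements of even rank precede those of odd rank; within each parity, the elements $p\in Q_v$ are compared first by $\sigma_v$ and then by their labels. Let $\widetilde C^\sigma_Q(t)$ count the linear extensions of $Q$ by descents in this order. We claim that
\begin{equation}\label{eq:shift}
\widetilde C_Q^\sigma(t)=t^{\lfloor h/2\rfloor}C_Q^\sigma(t).
\end{equation}

Given a total order on $Q$, let $\Omega(j)$ be the number of maps $f:Q\to\{0,\dots,j\}$ such that $f(p)\le f(p')$ for each relation $p<p'$ of $Q$, with strict inequality if $p'$ precedes $p$ in the total order. By Stanley's theorem~\cite[Thm.~3.15.8]{St}, the descent polynomial of the linear extensions is $(1-t)^{|Q|+1}\sum_{j\ge0}\Omega(j)t^j$. It is enough to impose the inequalities for the generating relations of $Q$. Among these, our two orders differ only on the covers from an odd rank to an even rank, which are weak for the first order and strict for the second. Moreover, every element lies between one of rank $0$ and one of rank $h$. So, for every integer $j$, the map $f\mapsto f+\lfloor\rho/2\rfloor$ is a bijection from the maps for the first order with bound $j$ to those for the second with bound $j+\lfloor h/2\rfloor$. This proves~\eqref{eq:shift}.

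Now regard the elements of $Q$ as variables, two of which commute unless they form a generating relation. The linear extensions of $Q$ are Smirnov words, and they form one commutation class $\mu_Q$. Consider the substitution
$$a_v\mapsto\varphi\Bigl(\prod_{p\in Q_v,\ \rho(p)\text{ even}}e(p)\Bigr),\qquad a'_v\mapsto\varphi\Bigl(\prod_{p\in Q_v,\ \rho(p)\text{ odd}}e(p)\Bigr).$$
The factors in each product commute, so by~\eqref{eq:addcomm} these series have coefficients in $\Gamma$ and no constant term. The substitution respects the relations of $R$, because a generating relation between $Q_v$ and $Q_w$, for $v\ne w$, requires equal ranks and an edge $vw$. By Lemma~\ref{lem:smirnov} and equation~\eqref{eq:shift}, the coefficient of $\mu_Q$ in the image of the series in Proposition~\ref{prop:master}(b) is
$$y^{\eta-(|Q|-1)}\sum_{\sigma\in\S_n}\widetilde C_Q^\sigma(y^2)=y^{-(|Q|-1-h)}\,C_Q(y^2).$$

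In any linear extension of $Q$, the first element of $Q_v$ has rank $0$ and the last has rank $h$. Hence $\mu_Q$ can occur only in the images of proper monomials, and its coefficient in each such image lies in~$\Gamma$. By Proposition~\ref{prop:master}(b), the displayed expression belongs to $\Gamma$, and~\eqref{eq:Gamma} completes the proof.
\end{proof}

\section{Limitations}

Theorem~\ref{thm:factor} treats the plateaus and the major index separately. Even for canon permutations, they cannot be combined beyond the smallest cases.

\begin{proposition}
The identity
$$\sum_{w\in\B_n^k}t^{\des_\sigma(w)}q^{\maj_\sigma(w)}u^{\plat(w)}=t^{\des(\sigma)}q^{k\maj(\sigma)}\sum_{w\in\B_n^k}t^{\des(w)}q^{\maj(w)}u^{\plat(w)}$$
holds for all $\sigma\in\S_n$ if and only if $k\le2$ or $n\le2$.
\end{proposition}

\begin{proof}
If $k\le2$ or $n\le2$, the joint distribution of $\Des_\sigma$ and $\plat$ on $\B_n^k$ depends only on $\Des(\sigma)$. This is trivial if $k=1$ or $n\le2$, and for $k=2$ it is given by the bijections in~\cite[Sec.~4.1]{E2}. The identity then follows from Lemma~\ref{lem:rotate}, as in the proof of Theorem~\ref{thm:factor}.

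Let $k,n\ge3$. The identity would force $\sigma=1324\dots n$ and $\tau=2314\dots n$ to have the same left-hand side. Words in which $1$ and $3$ are never adjacent contribute equally to both. In any other word of $\B_n^k$, an adjacent pair $13$ or $31$ is preceded by a subsequence $12$ and followed by a subsequence $23$. So those with exactly $n+3$ maximal runs of equal letters, that is, with $kn-n-3$ plateaus, are
$$1^a2^b3^c1^{k-a}2^{k-b}3^{k-c}4^k\dots n^k\quad\text{and}\quad 1^a2^b1^{k-a}3^c2^{k-b}3^{k-c}4^k\dots n^k,$$
where $k>a\ge b\ge c\ge1$. Among them, the words with $\des_\sigma=3$ are those of the first form, and they have $\maj_\sigma=2(a+b+c+k)$. The words with $\des_\tau=3$ are those of the second form, and they have $\maj_\tau=a+2b+c+3k$. The minimum values, $2k+6$ and $3k+4$, are different.
\end{proof}

The conclusion of Theorem~\ref{thm:gamma} cannot be strengthened to real-rootedness either. For $n=3$, let $L$ be the union of the commutation classes of $2132132132132$ and $2131231321232$. For every $\sigma$, the first class contributes $(t+t^2)^4$, and the second contains a single Smirnov word, which contributes $t^6$. Thus the coefficient of $\bu^\emptyset$ in $C_L(t,\bu)$ is $6t^4\bigl((1+t)^4+t^2\bigr)$, which has non-real roots.

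We leave two questions open. We do not know whether dissonant canon polynomials are real-rooted when $P$ is a chain. Also, although the proof of Lemma~\ref{lem:key} computes their $\gamma$-coefficients by a recursion with no subtractions, it does not give the combinatorial interpretation of these coefficients that is requested in~\cite{BD}.

\begin{thebibliography}{99}

\bibitem{At}
Christos~A. Athanasiadis.
\newblock Gamma-positivity in combinatorics and geometry.
\newblock {\em S\'eminaire Lotharingien de Combinatoire}, 77:Art.~B77i, 2018.

\bibitem{BD}
Matthias Beck and Danai Deligeorgaki.
\newblock Canon permutation posets.
\newblock arXiv:2410.03245, version of September 2026.

\bibitem{Br}
Petter Br\"and\'en.
\newblock Sign-graded posets, unimodality of $W$-polynomials and the Charney--Davis conjecture.
\newblock {\em The Electronic Journal of Combinatorics}, 11(2):R9, 2004.

\bibitem{CF}
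Pierre Cartier and Dominique Foata.
\newblock {\em Probl\`emes combinatoires de commutation et r\'earrangements}, volume~85 of {\em Lecture Notes in Mathematics}.
\newblock Springer, 1969.

\bibitem{DM}
Danai Deligeorgaki and Krishna Menon.
\newblock How to bounce your canon permutation.
\newblock arXiv:2603.22565, 2026.

\bibitem{E1}
Sergi Elizalde.
\newblock Descents on nonnesting multipermutations.
\newblock {\em European Journal of Combinatorics}, Paper No.~103846. arXiv:2204.00165.

\bibitem{E2}
Sergi Elizalde.
\newblock Canon permutations and generalized descents of standard Young tableaux.
\newblock arXiv:2403.14914, 2024.

\bibitem{E3}
Sergi Elizalde.
\newblock Symmetry of ascent and descent distributions on rectangular and staircase tableaux.
\newblock arXiv:2501.07573, 2025.

\bibitem{LMZ}
Zhicong Lin, Jun Ma, and Philip~B. Zhang.
\newblock Statistics on multipermutations and partial $\gamma$-positivity.
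\newblock {\em Journal of Combinatorial Theory, Series A}, 183:Paper No.~105488, 2021.

\bibitem{SW}
John Shareshian and Michelle~L. Wachs.
\newblock Chromatic quasisymmetric functions.
\newblock {\em Advances in Mathematics}, 295:497--551, 2016.

\bibitem{St}
Richard~P. Stanley.
\newblock {\em Enumerative Combinatorics, Vol.~1}.
\newblock Cambridge University Press, second edition, 2012.

\bibitem{Su}
Robert~A. Sulanke.
\newblock Generalizing Narayana and Schr\"oder numbers to higher dimensions.
\newblock {\em The Electronic Journal of Combinatorics}, 11:R54, 2004.

\end{thebibliography}

\end{document}
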